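\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\TsL}{\mathsf{TsL}}
\newcommand{\sTsL}{\mathsf{sTsL}}
\newcommand{\TsLone}{\mathsf{T_1sL}}
\newcommand{\sTsLone}{\mathsf{sT_1sL}}
\newcommand{\ee}{\mathsf{e}{:}}
\newcommand{\ii}{\mathsf{i}{:}}
\newcommand{\hh}{\mathsf{h}{:}}
\newcommand{\pp}{\mathsf{p}{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Absolute closedness of topological semilattices]{Chain-finiteness, chain-compactness and\\ absolute closedness of topological semilattices}
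\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Bardyla characterized chain-finite and chain-compact topological semilattices by the closedness of the images of all their closed subsemilattices. We prove that a $T_1$ topological semilattice $X$ is chain-finite as soon as every injective continuous homomorphism of $X$ itself to a $T_1$ topological semilattice has closed image. If the operation of $X$ is uniformly continuous, then embeddings of $X$ suffice in both characterizations. In general they do not: every discrete semilattice embeds into a Hausdorff topological semilattice that is closed in all its $T_1$ semitopological semilattice extensions. This solves a problem of Banakh and Bardyla. We also characterize the semilattices with the latter closedness property, extend a recent closed-image theorem of Osipov and Kazachenko to multimorphisms into semitopological bands, and construct an absolutely $H$-closed topological semilattice with no smallest element.
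\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Raikov \cite{Raikov}, the completeness of a topological group can be recognized from outside, as closedness in all larger Hausdorff topological groups. Banakh and Bardyla \cite{BB} found counterparts of this theorem for semilattices. Unlike Raikov's criterion, theirs test every closed subsemilattice of the given semilattice. In this paper we study what can be recognized by testing the semilattice alone.

A \emph{band} is a semigroup of idempotents, and a \emph{semilattice} is a commutative band. A semilattice $X$ is ordered by $x\le y\Leftrightarrow xy=x$. We write $\up x$ and $\dn x$ for the upper and lower cones of a point, $\up A$ and $\dn A$ for their unions over $x\in A$, and $X^1$ for $X$ with a new unit, which is isolated if $X$ carries a topology. A semigroup with a topology is called \emph{topologized}. It is (\emph{semi})\emph{topological} if its operation is (separately) continuous. In a semitopological semilattice the axiom $T_1$ makes the upper cones closed, and the Hausdorff axiom makes all cones closed.

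A topologized semilattice is
\begin{itemize}
\item \emph{chain-finite} if it has no infinite chains;
\item \emph{chain-compact} if its closed chains are compact;
\item \emph{complete} ($k$-complete in \cite{BB}) if every non-empty chain $C$ in it has $\inf C\in\overline C$ and $\sup C\in\overline C$;
\item \emph{uniform} if it is Hausdorff and its operation is uniformly continuous for some uniformity generating its topology.
\end{itemize}
Discrete semilattices and compact Hausdorff topological semilattices are uniform, and so are products and subsemilattices of uniform semilattices.

As in \cite{BB}, $\TsL$ and $\sTsL$ are the classes of Hausdorff topological and Hausdorff semitopological semilattices, and $\TsLone$ and $\sTsLone$ are their $T_1$ versions. Given a class $\C$, a topologized semilattice $X$ is called
\begin{itemize}
\item \emph{$\hh\C$-closed} if every continuous homomorphism $X\to Y\in\C$ has closed image;
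\item \emph{$\ii\C$-closed} if this holds for injective continuous homomorphisms (cf.\ \cite{BBa});
\item \emph{$\ee\C$-closed} if this holds for isomorphic topological embeddings;
\item \emph{$\pp\C$-closed} if all closed subsemilattices of $X$ are $\hh\C$-closed.
\end{itemize}
The $\ee\TsL$-closed and $\hh\TsL$-closed members of $\TsL$ are also known as \emph{$H$-closed} and \emph{absolutely $H$-closed}, respectively. Extending a result of Stepp \cite{Stepp} on discrete semilattices, Banakh and Bardyla proved the following \cite[Theorems 3.1, 4.1, 5.1]{BB}.

\begin{theorem}[Banakh, Bardyla]\label{t:BB}\leavevmode
\begin{enumerate}
\item A Hausdorff semitopological semilattice is chain-compact if and only if it is complete, if and only if it is $\pp\TsL$-closed.
\item Every homomorphism from a chain-finite semilattice to a $T_1$ semitopological semilattice has closed image.
\item A Hausdorff topological semilattice is chain-finite if and only if it is $\pp\TsLone$-closed.
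\end{enumerate}
\end{theorem}

For discrete and for linear semilattices they showed that $\ee\TsLone$-closedness already implies chain-finiteness, and they asked whether this is true for all Hausdorff topological semilattices \cite[Problem 5.3]{BB}. Our main result removes the subsemilattices from Theorem~\ref{t:BB}(3), gives exact analogues of Raikov's theorem for uniform semilattices, and answers the question in the negative.

\begin{theorem}\label{t:main}
Let $\C$ be $\TsLone$ or $\sTsLone$.
\begin{enumerate}
\item A semilattice $X\in\C$ is chain-finite if and only if it is $\hh\C$-closed, if and only if it is $\ii\C$-closed.
\item A uniform semilattice is chain-compact if and only if it is $\ee\TsL$-closed. It is chain-finite if and only if it is $\ee\C$-closed.
\item Every discrete semilattice is a clopen subsemilattice of an $\ee\C$-closed Hausdorff topological semilattice.
\end{enumerate}
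\end{theorem}

This combines Theorems~\ref{t:uniform}, \ref{t:finite} and \ref{t:universal}. The internal condition that does characterize $\ee\sTsLone$-closedness is found in Theorem~\ref{t:criterion}.

Much of the work after \cite{BB} aimed at allowing semitopological targets in Theorem~\ref{t:BB}(1). After partial results in \cite{BBs,BBG,BBR}, Osipov and Kazachenko \cite{OK} proved that every continuous homomorphism from a complete topologized semilattice to a Hausdorff semitopological semilattice has closed image. Their key result is that idempotent ultrafilters on complete \emph{semitopological} semilattices converge. In Section~\ref{s:complete} we prove this convergence with no continuity assumption, and deduce the closed-image theorem for multimorphisms into semitopological bands.

Diagram 1 shows the resulting picture for a Hausdorff topological semilattice. The pair $(\C_1,\C_2)$ is $(\TsLone,\TsL)$ or $(\sTsLone,\sTsL)$, and a labelled arrow requires the hypothesis in its label.
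{\small
$$\xymatrix@C=14pt{
\mbox{chain-finite}\ar@{<=>}[r]\ar@{=>}[d]&
\mbox{$\pp\C_1$-closed}\ar@{<=>}[r]\ar@{=>}[d]&
\mbox{$\hh\C_1$-closed}\ar@{<=>}[r]\ar@{=>}[d]&
\mbox{$\ii\C_1$-closed}\ar@{=>}[r]\ar@{=>}[d]&
\mbox{$\ee\C_1$-closed}\ar@{=>}[d]\ar@/_18pt/[l]_{\mbox{\tiny uniform or chain-compact}}\\
\mbox{chain-compact}\ar@{<=>}[r]&
\mbox{$\pp\C_2$-closed}\ar@{=>}[r]&
\mbox{$\hh\C_2$-closed}\ar@{=>}[r]&
\mbox{$\ii\C_2$-closed}\ar@{=>}[r]&
\mbox{$\ee\C_2$-closed}\ar@/^18pt/[lll]^{\mbox{\tiny uniform}}
}$$}
\centerline{Diagram 1}
\smallskip

Some hypothesis is needed in the second row, since there are non-compact absolutely $H$-closed chains \cite{GR}. In Section~\ref{s:abs} we show that a regular $\hh\sTsL$-closed semitopological semilattice still has infima and suprema of all non-empty chains, whereas a non-regular one may even lack a smallest element. We do not obtain an internal characterization of absolute $H$-closedness outside the uniform case.

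\section{Closedness of complete topologized semilattices}\label{s:complete}

A subset $A$ of a space $Y$ is \emph{$\theta$-closed} if every point of $Y\setminus A$ has a closed neighborhood missing $A$. A \emph{multimorphism} $\Phi:X\multimap Y$ of topologized semigroups assigns to each $x\in X$ a possibly empty set $\Phi(x)\subset Y$ so that $\Phi(x)\Phi(x')\subset\Phi(xx')$. It is a \emph{$T_2$-multimorphism} if its values are $\theta$-closed. It is \emph{upper semicontinuous} if $\Phi^{-1}(F)=\{x:\Phi(x)\cap F\neq\emptyset\}$ is closed for every closed $F\subset Y$. We put $\Phi(X)=\bigcup_{x\in X}\Phi(x)$.

\begin{theorem}\label{t:multi}
Let $\Phi:X\multimap Y$ be an upper semicontinuous $T_2$-multimorphism from a complete topologized semilattice to a semitopological semigroup. Then $\Phi(X)$ contains all idempotents of its closure. In particular, $\Phi(X)$ is closed if $Y$ is a band.
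\end{theorem}

We use the compact right-topological semigroup $\beta S$ of ultrafilters on a semigroup $S$, see \cite{HS}. Writing $a^{-1}A=\{x:ax\in A\}$, we have $A\in\U\V$ if and only if $\{a:a^{-1}A\in\V\}\in\U$. Points are identified with principal ultrafilters, so $a\U$ is the image of $\U$ under the shift $x\mapsto ax$. The next lemma is essentially \cite[Lemma 1.5]{OK}.

\begin{lemma}\label{l:idem}
Let $g:S\to Y$ be a homomorphism from a semigroup to a semitopological semigroup, and let $y\in\overline{g(S)}$ be an idempotent. Then $g(\U)$ converges to $y$ for some idempotent $\U\in\beta S$.
\end{lemma}

\begin{proof}
The set $K=\{\U\in\beta S:g(\U)\to y\}$ is closed and non-empty. Let $\U,\V\in K$ and let $W\ni y$ be open. The set $\{a:g(a)y\in W\}$ belongs to $\U$, and each of its elements $a$ satisfies $a^{-1}g^{-1}(W)\in\V$. So $\U\V\in K$, and $K$ contains an idempotent by the Ellis--Numakura lemma \cite[Theorem 2.5]{HS}.
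\end{proof}

\begin{theorem}\label{t:conv}
Every idempotent ultrafilter $\U$ on a complete topologized semilattice $X$ converges.
\end{theorem}

\begin{proof}
We use induction on cardinals, as in \cite{BB} and \cite{OK}. Since shifts need not be continuous, we construct functionals on monotone maps instead of points.

Passing to $X^1$, we may assume that $X$ has a unit $1$. By \cite[Section 2]{BBp}, each non-empty up-directed subset of $X$ has a supremum in its closure, and each non-empty down-directed subset has an infimum in its closure. By \cite[Lemma 4.14]{HS}, every member of $\U$ contains a set $A\in\U$ which is \emph{stable}, meaning that $a^{-1}A\in\U$ for all $a\in A$.

Let $M$ be the set of order-preserving maps $X\to X$, ordered pointwise. A \emph{mean} is an order-preserving map $\mu:M\to X$ that sends each constant map to its value. A mean defines an order-preserving operator
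$$T_\mu:M\to M,\qquad (T_\mu f)(u)=\mu\big(x\mapsto f(ux)\big).$$
Since $f(ux)\le f(u)$, we have $T_\mu f\le f$. We prove the following for all cardinals $\kappa>0$.
\begin{itemize}
\item[$(*_\kappa)$] \emph{For each family $\A\subset\U$ of cardinality $\kappa$ there are a mean $\mu$ and a set $D\subset X$ such that $|D|\le\kappa$ and $\mu(f)\in\overline{f(A\cap D)}$ for all $f\in M$ and $A\in\A$.}
\end{itemize}
For finite $\kappa$ take $D=\{a\}\subset\bigcap\A$ and $\mu(f)=f(a)$.

Let $\kappa$ be infinite and assume the statement for smaller cardinals. Write $\A=\{A_\gamma\}_{\gamma<\kappa}$. Shrinking these sets, we may assume that they are stable. We choose means $\mu_\alpha$ and sets $D_\alpha$ for $\alpha<\kappa$ recursively. Let $E_\alpha$ be the subsemilattice generated by $\{1\}\cup\bigcup_{\beta<\alpha}D_\beta$, and obtain $\mu_\alpha$ and $D_\alpha$ by applying the inductive hypothesis to
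$$\A_\alpha=\big\{u^{-1}A_\gamma:\gamma\le\alpha,\ u\in\{1\}\cup(A_\gamma\cap E_\alpha)\big\}\subset\U.$$
This is legitimate: by induction, $E_\alpha$, $\A_\alpha$ and $D_\alpha$ are finite for finite $\alpha$ and have cardinality at most $|\alpha|$ for infinite $\alpha$. Put $D=\bigcup_{\alpha<\kappa}E_\alpha$, so that $|D|\le\kappa$.

For $f\in M$ and $s=\{\alpha_1<\dots<\alpha_n\}\subset\kappa$ let $f_s=T_{\mu_{\alpha_1}}\cdots T_{\mu_{\alpha_n}}f$, and let $f_\emptyset=f$. Then $t\subset s$ implies $f_s\le f_t$. Put $F_\gamma=\overline{f(A_\gamma\cap D)}$. We claim that for non-empty $s$
\begin{equation}\label{eq:key}
f_s(u)\in F_\gamma\quad\text{whenever }\gamma\le\min s\text{ and }u\in\{1\}\cup(A_\gamma\cap E_{\min s}).
\end{equation}
Let $\alpha=\min s$ and $t=s\setminus\{\alpha\}$. If $x\in D_\alpha\cap u^{-1}A_\gamma$, then $ux\in A_\gamma\cap E_{\alpha+1}$. Hence $f_t(ux)\in F_\gamma$, trivially if $t=\emptyset$ and by induction on $|s|$ otherwise. By the choice of $\mu_\alpha$, the point $f_s(u)=\mu_\alpha(x\mapsto f_t(ux))$ lies in the closure of the set of these values. This proves \eqref{eq:key}.

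Now define
$$m_\delta(f)=\inf\{f_s(1):s\subset[\delta,\kappa)\text{ is finite and non-empty}\},\qquad \mu(f)=\sup_{\delta<\kappa}m_\delta(f).$$
The infimum is taken over a down-directed set, and $m_\delta(f)$ increases with $\delta$. So $\mu$ is well defined, and it is clearly a mean. By \eqref{eq:key}, $m_\delta(f)\in F_\gamma$ for $\delta\ge\gamma$, whence $\mu(f)\in F_\gamma$. This proves $(*_\kappa)$.

Finally, take $\A=\U$. The point $\mu(\mathrm{id}_X)$ lies in the closure of every member of $\U$, so it is a limit of $\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
The graph $\Gamma=\{(x,w):w\in\Phi(x)\}$ is a subsemigroup of $X\times Y$. Given an idempotent $y\in\overline{\Phi(X)}$, Lemma~\ref{l:idem} yields an idempotent ultrafilter on $\Gamma$ whose projection to $Y$ converges to $y$. Its projection $\V$ to $X$ is idempotent, so it converges to some $x\in X$. If $y\notin\Phi(x)$, take a closed neighborhood $F$ of $y$ missing $\Phi(x)$. Then $\Phi^{-1}(F)$ is a closed member of $\V$ that does not contain $x$, which is impossible.
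\end{proof}

A continuous homomorphism from a closed subsemilattice of $X$ to a Hausdorff topologized semilattice, extended by empty values, is an upper semicontinuous $T_2$-multimorphism on $X$. So Theorems~\ref{t:multi} and \ref{t:BB}(1) give the following.

\begin{corollary}
A Hausdorff semitopological semilattice is chain-compact if and only if all its upper semicontinuous $T_2$-multimorphisms to semitopological bands have closed images.
\end{corollary}

The restriction to idempotents in Theorem~\ref{t:multi} is necessary. To the discrete semilattice $\{0\}\cup\{a_n\}_{n\in\w}$ with $a_na_m=0$ for $n\neq m$ one can add a limit $y$ of the sequence $(a_n)$, all products with $y$ being $0$. The result is a Hausdorff semitopological semigroup.

For a topological band $Y$ the set $\Phi(X)$ is even $\theta$-closed \cite[Theorem 2.1]{BB}. This stronger conclusion needs joint continuity.

\begin{example}
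Some Hausdorff semitopological semilattice $Y$ contains a complete subsemilattice $X$ that is not $\theta$-closed.
\end{example}

\begin{proof}
Let $F\subset(\w+1)^\w$ consist of the finitely supported functions, with the operation $\vee$ of pointwise maximum. Let $Y=F\cup\{z\}$, where $z$ is absorbing. For $m\in\w$ put
\begin{align*}
O_m&=\{f\in F: f(i)\ge j\text{ and }f(j)\neq0\text{ for some }m\le i<j\},\\
S_m&=\{f\in F\setminus O_m: f(i)<\w\text{ for all }i\ge m\}.
\end{align*}
Generate the topology of $Y$ by the sets $S_m$, the sets $O_m\cup\{z\}$, and the subsets of $F$ that are open in the product topology. Each $f\in F$ lies in some $S_m$, so $Y$ is Hausdorff.

The set $O_m$ is a product-open ideal of $F$. Hence, to see that the shift by $f\in F$ is continuous, we need only examine the preimage of $S_m$. Let $f\vee g\in S_m$, and let $n>m$ exceed all points of the support and all finite values of $f\vee g$. The shift sends the neighborhood $\{g'\in S_n:g'=g\text{ on }[m,n)\}$ of $g$ into $S_m$.

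Let $X$ consist of $z$ and the non-zero functions in $F$ with values in $\{0,\w\}$. Every non-empty chain in $X$ has a largest element, and every infinite one has infimum $z$ and meets each $O_m$. So $X$ is complete. Let $e_{n,k}$ take the value $k$ at $n$ and vanish elsewhere. For large $n$, a given neighborhood of the zero function contains $e_{n,k}$ for all $k<\w$. Its closure then contains $e_{n,\w}=\lim_k e_{n,k}\in X$.
\end{proof}

\section{Characterizing chain-compact uniform semilattices}

For discrete semilattices, the equivalence of chain-compactness and $H$-closedness is contained in \cite[Theorem 6.1]{BB}. Here we prove it for all uniform semilattices.

\begin{theorem}\label{t:uniform}
For a uniform semilattice $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is chain-compact;
\item $X$ is $\pp\sTsL$-closed;
\item $X$ is absolutely $H$-closed;
\item $X$ is $H$-closed.
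\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Ra(2)$ follows from Theorems~\ref{t:BB}(1) and \ref{t:multi} (or from \cite{OK}), and $(2)\Ra(3)\Ra(4)$ are trivial.

$(4)\Ra(1)$ If $\rho\le1$ is a uniformly continuous pseudometric on $X$, then so is $d(x,y)=\sup_{a\in X^1}\rho(ax,ay)\ge\rho(x,y)$. Hence the topology of $X$ is generated by a family $\mathcal D$ of bounded pseudometrics, closed under finite maxima, that satisfy $d(ax,ay)\le d(x,y)$. It follows that
\begin{equation}\label{eq:sub}
d(xy,x'y')\le d(x,x')+d(y,y').
\end{equation}

Let $C\subset X$ be a non-empty chain, directed either by $\le$ or by $\ge$. We show that the net $(c)_{c\in C}$ converges in $X$. Since cones are closed, its limit is then $\sup C$ or $\inf C$, respectively. So $X$ will be complete, and hence chain-compact.

Let $N$ be the subsemilattice of $X^C$ consisting of the nets $(ac)_{c\in C}$ with $a\in X^1$ and of the constant nets. We identify the latter with points of $X$. Extend each $d\in\mathcal D$ to $N$ by $d(u,v)=\limsup_c d(u_c,v_c)$; then \eqref{eq:sub} still holds. Write $u\sim v$ if $d(u,v)=0$ for all $d\in\mathcal D$. This is a congruence, trivial on $X$. For a tail $T$ of the directed set $C$ and $\varepsilon>0$ put
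\begin{gather*}
[u]_T=\{u\}\cup\{u_c:c\in T\},\\
O(u;T,d,\varepsilon)=\{w\in N:d(w,v)<\varepsilon\text{ for some }v\in[u]_T\}.
\end{gather*}
Suppose that $d(w,v)<\varepsilon-\delta$, where $v\in[u]_T$ and $\delta>0$. For all $c$ in some tail $T'\subset T$ we have $d(w_c,v_c)<\varepsilon-\delta$ and $v_c\in[u]_T$. So $O(w;T',d,\delta)\subset O(u;T,d,\varepsilon)$. Thus the sets $O(u;T,d,\varepsilon)$ form open neighborhood bases for a topology on $N$. It induces the given topology on $X$, and its open sets are $\sim$-saturated.

Every element of $[u]_T[v]_T$ is equivalent to an element of $[uv]_T$. Indeed, $u_cv_{c'}$ equals $(uv)_c$ or $(uv)_{c'}$. The net $u_cv$ equals $uv$ if $u$ is constant, and equals $(uv)_c$ if $v$ is constant. Otherwise it eventually agrees with $(uv)_c$ when $C$ is directed by $\le$, and with $uv$ when $C$ is directed by $\ge$. By \eqref{eq:sub} we get
$$O(u;T,d,\varepsilon)\cdot O(v;T,d,\varepsilon)\subset O(uv;T,d,2\varepsilon).$$
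So $Y=N/{\sim}$ is a topological semilattice containing $X$.

To see that $Y$ is Hausdorff, let $d(u,v)=r>0$. It suffices to find a tail $T$ for which the $d$-distance between $[u]_T$ and $[v]_T$ is at least $r/4$. This is trivial if both nets are constant. Two cases remain.

i) $u=(ac)_c$ and $v=(bc)_c$. The function $c\mapsto d(ac,bc)$ is monotone, so it exceeds $r/2$ on some tail $T$. For $c,c'\in T$ we get $d(ac,bc')\ge d(acc',bcc')>r/2$. Passing to upper limits gives $d(ac,v)\ge r/2$ and $d(u,bc')\ge r/2$.

ii) $u=a$ is constant and $v=(bc)_c$. If no tail works, then $d(a,bc)<r/4$ for cofinally many $c$. Every $c$ in some tail then lies between two such elements, $c_1\le c\le c_2$. We obtain $d(bc_1,bc)=d(bc_1c,bc_2c)\le d(bc_1,bc_2)<r/2$, so $d(a,bc)<3r/4$. This contradicts $d(u,v)=r$.

The net $(c)_{c\in C}$ of points of $X$ converges in $Y$ to its own equivalence class. Since $X$ is closed in $Y$, this limit belongs to $X$.
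\end{proof}

\section{Characterizing chain-finite topological semilattices}

In the $T_1$ setting the subsemilattices can be dispensed with in full generality.

\begin{theorem}\label{t:finite}
Let $\C\in\{\TsLone,\sTsLone\}$. For $X\in\C$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is chain-finite;
\item $X$ is $\pp\sTsLone$-closed;
\item $X$ is $\hh\C$-closed;
\item $X$ is $\ii\C$-closed;
\item $X$ is $\ee\C$-closed and chain-compact.
\end{enumerate}
If $X$ is uniform, then chain-compactness can be omitted from \textup{(5)}.
\end{theorem}

We need two lemmas. The first is \cite[Lemma 5.2(1)]{BB}, and we include its proof for convenience. The target semilattices in the second are instances of the constructions in \cite[Lemma 5.2]{BB}.

\begin{lemma}\label{l:cones}
Let $\C\in\{\TsLone,\sTsLone\}$. If $X\in\C$ is $\ee\C$-closed, then all upper cones in $X$ are clopen. In particular, $X$ is Hausdorff.
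\end{lemma}

\begin{proof}
Fix $a\in X$. Let $Y=X\cup\{a'\}$ for a new point $a'$, and let $r:Y\to X$ be the retraction with $r(a')=a$. Put $a'a'=a'$, and $xy=r(x)r(y)$ for all other pairs. Take as a base of $Y$ the open subsets of $X$ and the sets $\{a'\}\cup(V\setminus\up a)$, where $V\ni a$ is open in $X$. Then $Y$ is a $T_1$-space and $r$ is continuous. So the operation of $Y$ inherits the (separate) continuity of that of $X$ at every pair other than $(a',a')$. It does so at $(a',a')$ as well, because $X\setminus\up a$ is an ideal. Thus $Y\in\C$, and $X$ is closed in $Y$. This means that $V\subset\up a$ for some open $V\ni a$. Then $\up a=a^{-1}V$ is open.
\end{proof}

\begin{lemma}\label{l:test}
Let $X$ be a topologized semilattice with clopen upper cones, and let $(c_n)_{n\in\w}$ be a strictly monotone sequence in $X$. Then there is a continuous homomorphism $f:X\to Z\in\TsLone$ such that $(f(c_n))$ converges to a point of $Z\setminus f(X)$.
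\end{lemma}

\begin{proof}
Suppose that $(c_n)$ increases. Let $Z$ be the ordinal $\w+2$ with the operation of minimum. Declare the finite ordinals isolated, and let the sets $\{\alpha\}\cup[n,\w)$ be the basic neighborhoods of $\alpha\in\{\w,\w+1\}$. Then $Z\in\TsLone$. The homomorphism
$$f(x)=\min\big(\{n:c_n\not\le x\}\cup\{\w\}\big)$$
maps $X$ into the convergent sequence $[0,\w]$. It is continuous since its fibers over finite ordinals are clopen. Finally, $f(c_n)=n+1$ converges to $\w+1\notin f(X)$.

Suppose that $(c_n)$ decreases. Let $Z=(\w\times\{0,1\})\cup\{\infty\}$, with coordinatewise maximum and with $\infty$ absorbing. Call a set open if it lies in $\w\times\{0\}$ or contains one of the sets $R_n=[n,\w)\times\{0,1\}$. This is a $T_1$ topology. The operation is continuous because
$$(\{z\}\cup R_n)(\{z'\}\cup R_n)\subset\{zz'\}\cup R_n,$$
and $zz'$ is isolated only if both $z$ and $z'$ are. Put $f(x)=(\min\{n:c_n\le x\},0)$ if this minimum exists, and $f(x)=\infty$ otherwise. As before, $f$ is a continuous homomorphism, and $f(c_n)=(n,0)$ converges to $(0,1)\notin f(X)$.
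\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Theorem~\ref{t:BB}(2) gives $(1)\Ra(2)$ and $(1)\Ra(5)$, and $(2)\Ra(3)\Ra(4)$ are trivial.

Assume (4) or (5), and suppose that $X$ has an infinite chain. Then it contains a strictly monotone sequence $(c_n)$. Lemmas~\ref{l:cones} and \ref{l:test} provide a continuous homomorphism $f:X\to Z\in\TsLone$ and a limit $z\notin f(X)$ of $(f(c_n))$. Suppose that $g:X\to K\in\C$ is a continuous homomorphism for which $(g(c_n))$ has a cluster point $k$. Then the continuous homomorphism
$$(g,f):X\to K\times Z\in\C$$
has non-closed image: the point $(k,z)$ lies in its closure but not in the image.

In case (4), let $K$ be the compact semilattice $\{0,1\}^X$ with the operation of minimum, and let $g(x)$ be the characteristic function of $\dn x$. The homomorphism $g$ is injective, and it is continuous since upper cones are clopen. So $(g,f)$ contradicts (4).

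In case (5), $X$ is Hausdorff by Lemma~\ref{l:cones}, and so complete by Theorem~\ref{t:BB}(1). Hence $(c_n)$ has a cluster point in $X$. Take $K=X$ and $g=\mathrm{id}_X$. Then $(g,f)$ is an embedding, contradicting (5).

The last assertion follows from Theorem~\ref{t:uniform}, since $\TsL\subset\C$.
\end{proof}

\section{Semilattices that are closed in all $T_1$ extensions}

We begin with a small example that solves \cite[Problem 5.3]{BB}. It shows that injective homomorphisms cannot be replaced by embeddings in Theorem~\ref{t:finite}(4). In the Hausdorff setting, embeddings and homomorphisms were distinguished by Bardyla and Gutik \cite{BG}.

\begin{example}\label{ex:small}
There is a countable, metrizable, locally compact topological semilattice $X$ which is $\ee\sTsLone$-closed and contains a chain with no upper bound.
\end{example}

\begin{proof}
We use subsets of $\w\cup\{*\}$ with the operation of intersection. Let $X_0$ consist of $\emptyset$, the singletons and the pairs $x_k=\{k,*\}$, $k\in\w$. Let $X=X_0\cup\{c_n\}_{n\in\w}$, where $c_n=\{0,\dots,n\}$. All points are isolated except $\{*\}$, whose basic neighborhoods are $V_m=\{\{*\}\}\cup\{x_k:k\ge m\}$. Each $V_m$ is a subsemilattice, and for each $x\in X$ the set $xV_m$ is a singleton for large $m$. So $X$ is a topological semilattice.

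Let $X\subset Y\in\sTsLone$ and $y\in\overline X\setminus X$. The chain-finite semilattice $X_0$ is closed in $Y$ by Theorem~\ref{t:BB}(2). Hence $y\in\overline{\{c_n:n\ge k\}}$ for every $k$. Therefore $x_ky=\{k\}$ and $\{*\}y=\emptyset$. Since $x_k\to\{*\}$, the singletons $\{k\}$ converge to $\emptyset$. But $\emptyset$ is isolated in $X$.
\end{proof}

In fact, closedness under embeddings places no algebraic restriction on subsemilattices.

\begin{theorem}\label{t:universal}
Every discrete semilattice $S$ is a clopen subsemilattice of an $\ee\sTsLone$-closed Hausdorff topological semilattice $X$ with a unique non-isolated point.
\end{theorem}

\begin{proof}
Enlarging $S$, we may assume that it is infinite and has a unit $1$. Let $B$ be the set of strictly increasing infinite sequences of finite subsemilattices of $S$ containing $1$. Let $T$ be the set of their non-empty finite initial segments. For $t\in T$ let $|t|$ be its length and $E_t$ its last term. Between sequences, the symbol $\subset$ means ``is an initial segment of''. On
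$$X=\{0\}\cup(S\times T)\cup(B\times\w\times\{0,1\})$$
define a commutative operation by
\begin{align*}
(s,t)(s',t')&=(ss',t')&&\text{if }t\subset t',\\
(s,t)(\beta,k,i)&=(\beta,k,i)&&\text{if }t\subset\beta\text{ and }|t|\le k,\\
(s,t)(\beta,k,i)&=(\beta,k,0)&&\text{if }t\subset\beta\text{ and }|t|>k,\\
(\beta,k,i)(\beta,k,j)&=(\beta,k,\min\{i,j\}),
\end{align*}
all other products being $0$. This is a semilattice, because the following injective assignment turns products into intersections: $0\mapsto\emptyset$, $(\beta,k,i)\mapsto\{(\beta,k,j):j\le i\}$, and
$$(s,t)\mapsto\{(s',t'):s'\le s,\ t\subset t'\}\cup\{(\beta,k,i):t\subset\beta,\text{ and }i=0\text{ or }|t|\le k\}.$$

Let the non-zero points be isolated. For finite sets $F\subset S$ and $A\subset B$ and for $n\in\w$, let the basic neighborhood $O(F,A,n)$ of $0$ consist of $0$ together with
\begin{itemize}
\item the pairs $(s,t)$ such that $F\cup\{s\}\subset E_t$ and $t\not\subset\beta$ for all $\beta\in A$;
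\item the triples $(\beta,k,i)$ with $\beta\notin A$;
\item the triples $(\beta,k,1)$ with $k\ge n$.
\end{itemize}
These sets form a down-directed family of subsemilattices with intersection $\{0\}$. Write $O=O(F,A,n)$. We have $(s,t)O\subset O$ as soon as $s\in F$, $n\ge|t|$ and some member of $A$ extends $t$. We have $(\beta,k,i)O=\{0\}$ as soon as $\beta\in A$ and $n>k$. So $X$ is a Hausdorff topological semilattice, and each $S\times\{t\}$ is a clopen copy of $S$.

Suppose that $X\subset Y\in\sTsLone$ and $y\in\overline X\setminus X$. Then $0y=0$. The subsemilattice $X\setminus(S\times T)$ is chain-finite and so closed in $Y$. Hence $y\in\overline{S\times T}$.

We claim that $y\notin\overline{S\times\{t\}}$ for every $t\in T$. Take an open set $W\subset Y$ with $W\cap X=O(\emptyset,\emptyset,0)$. The set $\{x\in X:xy\in W\}$ contains some $O(F,A,n)$. Infinitely many one-term extensions $t'$ of $t$ satisfy $F\subset E_{t'}$, so $(1,t')\in O(F,A,n)$ for one of them. Then $\{w\in Y:(1,t')w\in W\}$ is a neighborhood of $y$ that meets $S\times\{t\}$ in the finite set $E_{t'}\times\{t\}$. As $Y$ is $T_1$, the claim follows.

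Next, the set $T_y=\{t\in T:(1,t)y\neq0\}$ is linearly ordered by $\subset$. Indeed, if $t,t'\in T_y$ were incomparable, the neighborhood $\{w:(1,t)w\neq0\neq(1,t')w\}$ of $y$ would meet $S\times\{t''\}$ only for the finitely many common initial segments $t''$ of $t$ and $t'$. This contradicts the claim. So some $\beta\in B$ extends all members of $T_y$.

Since $yy=y\ne0$, the set $\{w:wy\neq0\}$ is a neighborhood of $y$. It meets $S\times\{t\}$ only for $t\in T_y$. By the claim, for every $k$ the point $y$ lies in the closure of $\{(s,t):t\subset\beta,\ |t|>k\}$. Therefore $(\beta,k,1)y=(\beta,k,0)$. As $(\beta,k,1)\to0$, we get $(\beta,k,0)\to0$. But none of the points $(\beta,k,0)$ belongs to $O(\emptyset,\{\beta\},0)$.
\end{proof}

In both constructions a new point cannot be added because it would act discontinuously on $X$. The next theorem describes this obstruction exactly. Call an ultrafilter $\U$ on a topologized semilattice $X$ \emph{admissible} if, for all $a,b\in X$ with $a\U=b$ and every neighborhood $U$ of $b$, there is an open set $V\ni a$ such that $U\cap V\in x\U$ for all $x\in V$.

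\begin{theorem}\label{t:criterion}
A $T_1$ semitopological semilattice $X$ is $\ee\sTsLone$-closed if and only if every admissible idempotent ultrafilter on $X$ is principal.
\end{theorem}

\begin{proof}
Let $X\subset Y\in\sTsLone$ and $y\in\overline X\setminus X$. By Lemma~\ref{l:idem}, some idempotent ultrafilter $\U$ on $X$ converges to $y$. Since $Y$ is $T_1$, the ultrafilter $\U$ is free, and $a\U=b$ implies $ay=b$. Given such $a,b$ and an open set $W\subset Y$ containing $b$, put $U=W\cap X$ and $V=\{x\in X:xy\in W\}\ni a$. For $x\in V$ the ultrafilter $x\U$ converges to the point $xy$ of the open set $\{w\in W:wy\in W\}$, whose trace on $X$ is $U\cap V$. So $\U$ is admissible.

Conversely, suppose that $X$ is $\ee\sTsLone$-closed and carries a free admissible idempotent ultrafilter $\U$. The set $I=\{a\in X:a\U\text{ is principal}\}$ is a lower set, so it is closed by Lemma~\ref{l:cones}. Let $Y$ be the disjoint union of $X$ and a copy $\{x':x\in X^1\setminus I\}$ of $X^1\setminus I$. Define $q:X^1\to Y$ by $q(x)=x\U$ for $x\in I$ and $q(x)=x'$ otherwise.

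Map the subsemilattice $(X\times\{1\})\cup(X^1\times\{0\})$ of $X^1\times(\{0,1\},\min)$ onto $Y$ by $(x,1)\mapsto x$ and $(x,0)\mapsto q(x)$. The kernel of this map is the equivalence relation generated by the pairs $((a,0),(b,1))$ with $a\U=b$. For such a pair and any $w\in X^1$, the idempotency of $\U$ gives $wa\U=wb=wb\U$. Hence the kernel is a congruence. So $Y$ becomes a semilattice containing $X$, and $q(x)=xy$, where $y=q(1)\notin X$.

Call $W\subset Y$ open if the sets $U=W\cap X$ and $V=q^{-1}(W)$ are open in $X$ and $X^1$, respectively, and
\begin{equation}\label{eq:open}
U\cap V\in x\U\quad\text{for all }x\in V.
\end{equation}
This defines a topology. The preimage of $W$ under the shift by $a\in X$ corresponds to the pair $(a^{-1}U,a^{-1}V)$, and its preimage under the shift by $y$ corresponds to $(V\cap X,V)$. If $W$ is open, both pairs consist of open sets and satisfy \eqref{eq:open}. Since $X\cup\{y\}$ generates $Y$, the semilattice $Y$ is semitopological.

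Given an open set $U\subset X$, let $V$ be the union of all open subsets of $X$ that satisfy \eqref{eq:open} with this $U$. Then $V$ satisfies \eqref{eq:open}, and admissibility gives $V\cap I=\{a\in I:q(a)\in U\}$. Hence $U\cup q(V\setminus I)$ is open in $Y$ and has trace $U$ on $X$. So $X$ is a subspace of $Y$. The same equality shows that $q|_I:I\to X$ is continuous.

We check that $Y$ is $T_1$. For $b\in X$ the set $Y\setminus\{b\}$ corresponds to $U=X\setminus\{b\}$ and
$$V=X^1\setminus(q|_I)^{-1}(b)=\{x\in X^1:U\in x\U\}.$$
The set $V$ is open since $I$ is closed and $q|_I$ is continuous. Condition \eqref{eq:open} follows from $x\U=(x\U)\U$. For $g\in X^1\setminus I$ the set $Y\setminus\{g'\}$ corresponds to $(X,X^1\setminus\{g\})$. Here \eqref{eq:open} holds because $x\U=g$ would imply $g\U=g$, and so $g\in I$.

Thus $Y\in\sTsLone$. By \eqref{eq:open} with $x=1$, every neighborhood of $y$ meets $X$. This contradicts the $\ee\sTsLone$-closedness of $X$.
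\end{proof}

\section{Absolutely $H$-closed semilattices}\label{s:abs}

Sufficient conditions for absolute $H$-closedness in terms of infima and suprema of chains were given in \cite{BBc}. In this section we go in the opposite direction and ask how much completeness is forced on a semilattice that is not uniform.

\begin{theorem}\label{t:regular}
Let $X\in\sTsL$ be regular and $\hh\sTsL$-closed. Then every non-empty chain $C\subset X$ has an infimum and a supremum, and $\sup C\in\overline{\dn C}$.
\end{theorem}

\begin{proof}
Let $\mathcal I$ be a down-directed family of non-empty closed lower sets in $X$, and let $L=\bigcap\mathcal I$. Let $Q=(X\setminus L)\cup\{0\}$ be the Rees quotient by $L$ (a new zero is adjoined if $L=\emptyset$), and let $q:X\to Q$ be the natural homomorphism. Call $W\subset Q$ open if $q^{-1}(W)$ is open and, in case $0\in W$, contains a member of $\mathcal I$. Shifts in $Q$ are continuous since the members of $\mathcal I$ are ideals, and $Q$ is Hausdorff since $X$ is regular. So for any $A\subset X$ the continuous homomorphism
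$$h:X\to Q\times X^A,\qquad h(x)=\big(q(x),(ax)_{a\in A}\big),$$
has closed image. Consequently, if $z=(0,(a)_{a\in A})$ lies in $\overline{h(X)}$, then $A$ has an upper bound in $L$.

First take $\mathcal I=\{\dn c:c\in C\}$ and $A=L$. Then $h(c)\to z$ as $c$ decreases in $C$. So the set $L$ of lower bounds of $C$ has a largest element.

Next take $\mathcal I=\{\overline{\dn C}\}$ and $A=C$; the closure of an ideal is an ideal by the continuity of shifts. Then $h(c)\to z$ as $c$ increases. So $C$ has an upper bound in $\overline{\dn C}$. It is the least upper bound because lower cones are closed.
\end{proof}

The next two examples show that the dual conclusion $\inf C\in\overline{\up C}$ can fail and that regularity is essential. The first uses a version of Ellentuck's topology \cite{Ell}.

\begin{example}
There is an $\hh\sTsL$-closed zero-dimensional Hausdorff topological semilattice $X$ containing a chain $C$ with $\inf C\notin\overline{\up C}$.
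\end{example}

\begin{proof}
Let $X$ be the power set of $\w$ with the operation of intersection. Take as a base the intervals $[s,a]=\{x:s\subset x\subset a\}$ with $s$ finite. They are clopen, and $[s,a][s,b]\subset[s,a\cap b]$. The chain $C=\{[n,\w)\}_{n\in\w}$ has the isolated infimum $\emptyset\notin\up C$.

Let $h:X\to Y\in\sTsL$ be a continuous homomorphism and $y\in\overline{h(X)}$. Choose an ultrafilter $\U$ on $X$ with $h(\U)\to y$, and let $x$ be its limit in the Cantor topology. For $s_n=[0,n]$ we have $s_n\U=s_nx$, so $h(s_n)y=h(s_nx)$. Since $s_n\to\w$ in $X$, we get $h(\w)y=h(x)$. As $y\in\overline{h(X)}\subset\dn h(\w)$, it follows that $y=h(x)$.
\end{proof}

In the second example the closures of any two non-empty open sets meet, as they do in the infinite-dimensional rational projective space.

\begin{example}\label{ex:nozero}
There is an $\hh\sTsL$-closed (in particular, absolutely $H$-closed) second-countable Hausdorff topological semilattice $X$ containing a chain with no lower bound.
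\end{example}

\begin{proof}
Let $X$ consist of the functions $f:\w\to\w+1$ for which $\{i:f(i)=\w\}$ is a finite, possibly empty, initial segment of $\w$. The operation is the pointwise maximum, so the semilattice order is opposite to the pointwise order. Generate the topology by the sets
$$A_{i,k}=\{f\in X:f(i)=k\},\qquad B_{i,k}=\{f\in X:f(i)\ge k,\ f(i+1)<\w\},$$
where $i,k\in\w$. We call $i$ the \emph{index} of these sets. The inclusions $A_{i,k}A_{i,l}\subset A_{i,\max\{k,l\}}$ and $B_{i,k}B_{i,0}\subset B_{i,k}$ show that the operation is continuous. For $f\neq g$ there is $i$ such that $f(i)\neq g(i)$ and both $f(i+1)$ and $g(i+1)$ are finite. If, say, $k=f(i)<g(i)$, then $A_{i,k}$ and $B_{i,k+1}$ separate $f$ and $g$. So $X\in\TsL$.

Let $t_n$ be equal to $\w$ on $[0,n]$ and to $0$ elsewhere. The chain $\{t_n\}_{n\in\w}$ has no lower bound. We claim that
\begin{equation}\label{eq:deep}
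\text{if $O\subset X$ is open and non-empty, then $\dn t_n\subset\overline O$ for all large $n$.}
\end{equation}
Take a point of $O$ and replace its infinite values by a large integer. This gives $f\in\w^\w$ and $m\in\w$ such that $O$ contains every member of $X$ agreeing with $f$ on $[0,m]$. Let $n>m$ and $g\in\dn t_n$, that is, $g(n)=\w$. Every subbasic neighborhood of $g$ has index at least $n$. So the functions equal to $f$ on $[0,m]$ and to $\min\{g,k\}$ elsewhere converge to $g$ as $k\to\infty$. They belong to $O$, which proves \eqref{eq:deep}.

Let $h:X\to Y\in\sTsL$ be a continuous homomorphism and $y\in\overline{h(X)}$. Choose an ultrafilter $\U$ on $X$ with $h(\U)\to y$. Let $f$ be its limit in the compact product $(\w+1)^\w$, and put $J=\{n:f(n)=\w\}$.

If $J$ is empty, then $\U$ converges to $f$ in $X$. If $J$ has a largest element $n$, then $\U$ converges in $X$ to $\max\{f,t_n\}$, because the subbasic neighborhoods of this point have index at least $n$. In both cases $y\in h(X)$.

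Suppose that $J$ is infinite, and let $n\in J$. For $k\in\w$ let $b_k$ take the value $k$ at $n$ and vanish elsewhere. Then $\dn b_k\in\U$, so $y\le h(b_k)$. Since $b_k\to t_n$ in $X$, we get $y\le h(t_n)$. Therefore $y=h(t_n)y\in\overline{h(\dn t_n)}$. As $n\in J$ can be arbitrarily large, \eqref{eq:deep} gives $y\in\overline{h(O)}$ for every non-empty open $O\subset X$. Hence, for any $x\in X$, the point $y$ lies in the closure of every neighborhood of $h(x)$. Since $Y$ is Hausdorff, $y=h(x)$.
\end{proof}

\begin{remark}
Example~\ref{ex:nozero} contradicts \cite[Theorem 3.1]{GPR} (numbered as in the arXiv version), which asserts that every $H$-closed topological semilattice has a smallest element. The proof there separates points $a\not\le b$ by disjoint open sets, an upper set containing $a$ and a lower set containing $b$. This is not always possible: by \eqref{eq:deep}, every non-empty open lower set in our example is dense.
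\end{remark}

\end{document}
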